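# A short proof that non-positively curved surfaces embed isometrically into $L_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sidiropoulos proved that non-positively curved planar metrics embed into $L_1$ with constant distortion. Chalopin, Chepoi and Naves simplified his proof and reduced the distortion to 1. We give a one-page proof of the isometric result. The embedding is explicit: place finitely many landmarks on a surrounding circle and record the differences of the distances to consecutive landmarks. Curvature is used only to know that geodesics vary continuously. The result therefore extends to all uniquely geodesic surfaces, complete or not, with or without boundary.

## 1. Introduction

A *geodesic* in a metric space $(S,d)$ is a map $\gamma:[0,1]\to S$ with $d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$. The space is *non-positively curved*, in the sense of Busemann, if any two points are joined by a geodesic and $t\mapsto d(\gamma(t),\gamma'(t))$ is convex for any two geodesics $\gamma,\gamma'$.

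A *surface* is a metric space which, in its metric topology, is a connected 2-manifold, possibly with boundary. A *non-positively curved planar metric* is a finite subset of a simply connected, non-positively curved surface. We write $\ell_1^m$ for $\mathbb R^m$ with the norm $\sum_i|v_i|$. It is isometric to a subspace of $L_1$.

### Previous results

Sidiropoulos [12] proved that every non-positively curved planar metric embeds into $L_1$ with distortion bounded by a universal constant. He reduces the problem to special layered graphs, using nets and stochastic embeddings, and then analyses a multiscale random process on cuts.

The best previous result for these metrics, and the simplest previous proof we know, is due to Chalopin, Chepoi and Naves [5]. They showed that a non-positively curved surface homeomorphic to the plane embeds *isometrically* into $L_1$. Their proof has three stages:

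1. It develops convexity in such surfaces: half-planes, the Pasch and Peano axioms, Carathéodory's theorem, boundaries of convex hulls, and bitangents.
2. It extends Alexander's combinatorial Crofton formula [2] to finite sets in general position.
3. It removes the general position assumption by perturbation.

A recent preprint of OpenAI [11] proves the full planar embedding conjecture: all planar graph metrics embed into $L_1$ with constant distortion. This implies Sidiropoulos's theorem, but by a much longer multiscale argument. We use none of these results.

### What is new

Our only hypothesis is the following.

> $(*)$ For every $x\in S$ one can choose geodesics $\gamma_{x,z}$ from $x$ to each $z\in S$ so that the map $(z,t)\mapsto\gamma_{x,z}(t)$ is continuous.

Non-positive curvature implies $(*)$. Indeed, for any choice of geodesics, convexity gives $d(\gamma_{x,z}(t),\gamma_{x,w}(t))\le t\,d(z,w)$, and therefore
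$$d(\gamma_{x,z}(s),\gamma_{x,w}(t))\le |s-t|\,d(x,z)+d(z,w).$$

**Theorem.** *Let $(S,d)$ be a surface satisfying $(*)$, and let $X\subseteq S$ have $n\ge2$ points. Then $(X,d)$ embeds isometrically into $\ell_1^m$ for some $m\le n(n-1)$. In particular, every non-positively curved planar metric embeds into $L_1$ with distortion $1$.*

The main contribution is the proof. It consists of two short lemmas and the formula (3) below. It needs no convexity theory, Crofton formula, general position, perturbation or randomness. The hypothesis is also weaker than those of [5, 12]: every uniquely geodesic surface satisfies it (Section 4).

### Sources of the ideas

Differences of distances to consecutive vertices of a face were used by Li and Parter [7] to compress planar graph metrics. For unweighted graphs, Mozes, Wallheimer and Weimann [10] showed that the binary versions of these "patterns" differ in at most two places at adjacent vertices. Lemma 1 is an exact metric form of that fact, proved by the classical exchange of tails of crossing paths (the Monge property). The cyclic order of boundary distance functions also appears in Ivanov's work on Finsler discs [6]. Lemma 2 adapts the usual topological proof that geodesics extend in CAT(0) manifolds [4, Proposition II.5.12]. Our observation is that these ingredients together give an isometric embedding.

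## 2. The proof

Let $D\subset\mathbb R^2$ be the closed unit disc and $C$ its boundary circle. We use three standard facts of plane topology.

* **(T1)** If $a,b,a',b'$ are distinct points of $C$ in this cyclic order, then every path in $D$ from $a$ to $a'$ meets every path in $D$ from $b$ to $b'$ (see, for example, [8]).
* **(T2)** Every homotopy in $\mathbb R^2$ between the inclusion of $C$ and a constant map passes through every point of $D$. This holds because $C$ winds once around each interior point.
* **(T3)** If $K$ is a compact subset of a contractible surface $S$, then $S$ can be identified homeomorphically with a subset of $\mathbb R^2$ so that $K\subseteq D\subseteq S$.

When $S$ is homeomorphic to the plane, as in [5], fact (T3) says only that compact sets are bounded. Section 3 recalls why it holds in general.

### Setup

By $(*)$, the surface $S$ is contractible. Apply (T3) to the union $K$ of the geodesics $\gamma_{x,y}$ with $x,y\in X$. The identification is purely topological, and all lengths are still measured with $d$.

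For $u,v\in D$, let $\rho(u,v)\in[0,\infty]$ be the infimum of the lengths of paths from $u$ to $v$ *inside $D$*. Then $\rho$ is symmetric and satisfies the triangle inequality. Also $\rho(u,v)\ge d(u,v)$, with equality whenever $D$ contains a geodesic from $u$ to $v$. In particular, $\rho=d$ on $X$.

### A difference of two distance functions rises and falls only once around $C$

**Lemma 1.** *Let $x,y\in D$. Let $p_1,\dots,p_m$ be distinct points of $C$ in cyclic order, all at finite $\rho$-distance from $x$ and $y$. Put $p_{m+1}=p_1$ and $h(p)=\rho(x,p)-\rho(y,p)$. Then*
$$\sum_{i=1}^m|h(p_{i+1})-h(p_i)|=2\Big(\max_i h(p_i)-\min_i h(p_i)\Big).\tag{1}$$

*Proof.* For a real number $t$ different from all the $h(p_i)$, let $N(t)$ be the number of $i\in\{1,\dots,m\}$ such that $t$ lies between $h(p_i)$ and $h(p_{i+1})$. The left side of (1) equals $\int_{\mathbb R}N(t)\,dt$. Since $N(t)$ counts the sign changes of the cyclic sequence $h(p_i)-t$, it is even, and it is positive exactly when $\min_i h(p_i)<t<\max_i h(p_i)$. It therefore suffices to rule out $N(t)\ge4$.

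Suppose $N(t)\ge4$. Then there are points $a,b,a',b'$ among the $p_i$, in this cyclic order, and an $\varepsilon>0$, such that
$$h(a),\,h(a')<t-\varepsilon\qquad\text{and}\qquad h(b),\,h(b')>t+\varepsilon .$$
Join $x$ to $a$ and to $a'$, and join $y$ to $b$ and to $b'$, by four paths in $D$. Choose each to have length at most $\varepsilon$ more than the $\rho$-distance between its ends.

By (T1), the concatenations $a\to x\to a'$ and $b\to y\to b'$ meet at some point $w$. After swapping the names $a,a'$ and the names $b,b'$ as needed, $w$ lies on the path from $x$ to $a$ and on the path from $y$ to $b$. Exchanging the tails of these two paths at $w$ gives
$$\rho(x,b)+\rho(y,a)\le\rho(x,a)+\rho(y,b)+2\varepsilon .$$
This says $h(b)\le h(a)+2\varepsilon$, a contradiction. ∎

### Every distance is visible from $C$

**Lemma 2.** *For any distinct $x,y\in X$ there is a point $p\in C$ with*
$$\rho(x,p)=d(x,y)+\rho(y,p)<\infty.\tag{2}$$

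*Proof.* The geodesics $\gamma_{x,z}$ with $z\in C$ form a homotopy between the constant map $x$ and the inclusion of $C$. By (T2), one of them passes through $y$. Follow it onward from $y$ until it first meets $C$, and call that point $p$. (If $y\in C$, then $p=y$.)

The portion from $y$ to $p$ lies in $D$, so $\rho(y,p)=d(y,p)<\infty$. Since $x,y,p$ lie in this order on a geodesic,
$$d(x,p)\le\rho(x,p)\le\rho(x,y)+\rho(y,p)=d(x,y)+d(y,p)=d(x,p).$$
Equality holds throughout, which proves (2). ∎

### The embedding

*Proof of the Theorem.* For each ordered pair $(x,y)$ of distinct points of $X$, choose a point $p_{xy}\in C$ as in Lemma 2. List the distinct chosen points in cyclic order as $p_1,\dots,p_m$, so that $m\le n(n-1)$, and put $p_{m+1}=p_1$. Each $p_i$ is at finite $\rho$-distance from some point of $X$, and hence from all of them. Define $F:X\to\ell_1^m$ by
$$\boxed{\,F(x)=\tfrac14\big(\rho(x,p_{i+1})-\rho(x,p_i)\big)_{i=1}^m\,}\tag{3}$$

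Fix distinct $x,y\in X$ and let $h(p)=\rho(x,p)-\rho(y,p)$. The triangle inequality gives $|h(p_i)|\le\rho(x,y)=d(x,y)$ for every $i$. By (2), both extremes are attained:
$$h(p_{xy})=d(x,y),\qquad h(p_{yx})=-d(x,y).$$
Lemma 1 now gives
$$\|F(x)-F(y)\|_1=\frac14\sum_{i=1}^m|h(p_{i+1})-h(p_i)|=\frac14\cdot2\cdot2\,d(x,y)=d(x,y).\qquad∎$$

## 3. Fact (T3) for general surfaces

This section is needed only to allow $S$ to have a boundary. We use three textbook results [1, 9]:

* A contractible surface without boundary is homeomorphic to $\mathbb R^2$.
* Every surface can be triangulated.
* Every Jordan curve in $\mathbb R^2$ is carried onto $C$ by a homeomorphism of $\mathbb R^2$ (the Schoenflies theorem).

Let $S$ be a contractible surface and $K\subseteq S$ a compact set. Gluing a collar $\partial S\times[0,1)$ to $S$ gives a contractible surface without boundary, so we may regard $S$ as a subset of $\mathbb R^2$.

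The set $K$ lies in a compact connected subsurface $M\subseteq S$: triangulate $S$ and take a regular neighbourhood of a finite connected subcomplex containing $K$. As a compact connected surface in the plane, $M$ lies in the closed region bounded by its outer boundary circle. By the Schoenflies theorem we may take this circle to be $C$.

Now $K\subseteq D$ and $C\subseteq S$. Since $C$ contracts to a point within $S$, fact (T2) gives $D\subseteq S$. This proves (T3).

## 4. Uniquely geodesic surfaces and infinite sets

A metric space is *uniquely geodesic* if any two points are joined by exactly one geodesic. This allows positive curvature, as the open hemisphere shows.

**Corollary.** *Every uniquely geodesic surface satisfies $(*)$. Every surface satisfying $(*)$ embeds isometrically, as a whole, into $L_1(\mu)$ for some measure $\mu$.*

*Proof.* The first statement is a standard compactness argument, which we include because $S$ need not be complete. Fix $x$, and let $z_k\to z$ and $t_k\to t$. Let $\Gamma$ be the image of $\gamma_{x,z}$. By uniqueness of geodesics,
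$$\Gamma=\{w: d(x,w)+d(w,z)=d(x,z)\}.$$
Since $S$ is locally compact, the set $U=\{w:d(w,\Gamma)\le\varepsilon\}$ is compact for some $\varepsilon>0$.

Suppose that infinitely many of the geodesics $\gamma_{x,z_k}$ leave $U$. Each of these contains a point at distance exactly $\varepsilon$ from $\Gamma$. A subsequence of those points converges to some $w$ with $d(w,\Gamma)=\varepsilon$ and $d(x,w)+d(w,z)=d(x,z)$, which is impossible.

Hence the points $\gamma_{x,z_k}(t_k)$ eventually lie in the compact set $U$. Any subsequential limit $w$ satisfies $d(x,w)=t\,d(x,z)$ and $d(w,z)=(1-t)\,d(x,z)$, so $w=\gamma_{x,z}(t)$. This proves $(*)$.

The second statement follows from the Theorem and, as in [5], the compactness theorem of Bretagnolle, Dacunha-Castelle and Krivine [3]: a metric space embeds isometrically into some $L_1(\mu)$ if each of its finite subsets does. ∎
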